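\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cr}{\operatorname{Cr}}

\title{A short proof of the bounds on self-diffusion in the Kob-Andersen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ertul and Shapira determined how fast the self-diffusion coefficient of the
Kob-Andersen model vanishes as the density approaches one. We give a short,
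self-contained proof of their theorem, for all dimensions and all values of the
facilitation parameter. The idea is to let a droplet of empty sites store the
particles that it removes from its way, so that its motion is governed by
ordinary bootstrap percolation. For facilitation parameter $2$ in dimension at
least $3$, the argument also improves the logarithmic correction in the lower
bound.
\end{abstract}

\maketitle

\section{Introduction}

The Kob-Andersen model \cite{KA} is a lattice gas designed to reproduce the slow
dynamics of a liquid near its glass transition. Particles on $\zz^d$ perform
simple exclusion, except that a jump is suppressed unless the particle sees at
least $k$ empty neighbors both from the site it leaves and from the site it
reaches. Here $2\le k\le d$, and we consider the equilibrium in which sites are
empty independently with a small probability $q$.

At such densities most particles are blocked, and transport is due to rare
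droplets of vacancies \cite{TBF}. A site adjacent to an empty cube needs only
$k-1$ further empty neighbors. The cube can therefore advance once its side
$\ell$ is so large that a $(d-1)$-dimensional layer is typically unblocked under
the rule with parameter $k-1$. Induction on $k$ makes $\ell$ a tower of $k-2$
exponentials, and the rarity of droplets adds one more exponential to the time
scale.

A tagged particle nevertheless diffuses at every density, as Blondel and
Toninelli proved \cite{BT}. Ertul and Shapira \cite{ES} then showed that its
diffusion coefficient has the order predicted by the droplet picture. Most of
their work goes into the lower bound. They compare the tagged particle with a
random walk on a percolation cluster, using two nested coarse grainings,
oriented percolation, the theory of frameable configurations \cite{TBF,MST},
and a collection of multistep moves whose length and loss of information have to
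be tracked. We know of no other proof. Ours replaces these tools by three
observations.

\begin{enumerate}
\item A droplet has room to spare. Particles placed at its interior sites with
even coordinates never obstruct one another, so it can serve as a parking lot,
both for the tagged particle and for the particles standing in its way. Moving
the droplet then amounts to running bootstrap percolation.
\item There is no need to wait for a droplet to reach the tagged particle: we
plant one around it. Every configuration that we visit differs from one fixed
equilibrium sample in a controlled number of sites, so a union bound replaces
the analysis of paths.
\item Evaluated on the planted configurations, a test function becomes a
function of average slope $1$ on a planar grid. A Peierls estimate for its level
sets gives the lower bound directly.
\end{enumerate}

Several ingredients are borrowed. The reduction from a cube to its layers goes
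back to \cite{Sch,TBF}, and sweeping empty lines through a box to \cite{TBF}. In
\cite{BT} the tagged particle already travels inside a small empty cube, and
\cite{CMRT,MST} use particle reservoirs fixed at the boundary. The third
observation is a dual form of the classical bound on conductivity by disjoint
crossings \cite{Kes,ChCh}. For the upper bound we claim no new idea: the test
function is essentially that of \cite{ES}. The two bootstrap percolation
estimates that we need (Lemmas \ref{lem:span} and \ref{lem:cluster}) are also
classical \cite{AL,Sch,CC,CM}. We prove both, so that the only results quoted
are the variational formula and the Harris and van den Berg-Kesten inequalities.

\section{Model and main result}

Fix $2\le k\le d$ and set
\[
s=d-k+1 .
\]
A configuration is an element $\eta$ of $\{0,1\}^{\zz^d}$. The site $x$ holds a
particle if $\eta(x)=1$, and is empty, or a \emph{vacancy}, if $\eta(x)=0$. We
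write $a\sim b$ for nearest neighbors and $e_1,\dots,e_d$ for the unit vectors.
The jump of a particle from $a$ to an empty site $b\sim a$ is \emph{legal} if
the particle has at least $k$ empty neighbors before the jump and at least $k$
after it. Each legal jump occurs at rate $1$. The reverse of a legal jump is
legal, and the product measure $\mu$ with vacancy density $q$ is reversible.

A \emph{state} is a pair $\xi=(X,\eta)$ with $\eta(X)=1$, where $X$ is the
position of the tagged particle. We start from $X_0=0$ and
$\mu_0=\mu(\,\cdot\mid\eta(0)=1)$. To a local function $f$ we associate
\begin{equation}\label{eq:F}
F(X,\eta)=X\cdot e_1+f(\tau_X\eta),\qquad \tau_X\eta=\eta(X+\cdot).
\end{equation}
If the jump from $a$ to $b$ is legal in the state $\xi$ and leads to $\xi'$, let
$\nabla_{ab}F(\xi)=F(\xi')-F(\xi)$. In all other cases, including that of a pair
$(X,\eta)$ with $\eta(X)=0$, let $\nabla_{ab}F=0$. Put
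\[
\cE(f)=\sum_{a\in\zz^d}\sum_{b\sim a}
\mu_0\Big[\big(\nabla_{ab}F(0,\eta)\big)^2\Big].
\]

\begin{thm}[{\cite{KV,S90}; see \cite[Section 2]{BT}}]\label{thm:var}
For every $q\in(0,1)$, the path $\varepsilon X_{\varepsilon^{-2}t}$ converges
weakly as $\varepsilon\to0$ to $\sqrt{2D(q)}\,B_t$, where $B$ is a standard
Brownian motion in $\mathbb{R}^d$ and
\[
D(q)=\tfrac12\inf\{\cE(f): f\text{ local}\}.
\]
\end{thm}

\begin{rem}
The lattice symmetries make the diffusion matrix a multiple of the identity, so
we treat $D(q)$ as a number. The formula is written in \cite{BT,ES} without the
factor $\frac12$, which has no effect on the bounds below.
\end{rem}

Let $\exp_{(r)}$ be the $r$-fold iterated exponential, with $\exp_{(0)}(t)=t$.

\begin{thm}\label{thm:main}
There are $c,C>0$, depending only on $d$ and $k$, such that for all small enough
$q$ the following holds. If $k=2$,
\[
1/\exp\Big(C\,\big(\log\tfrac1q\big)^{\frac d{d-1}}\,q^{-\frac1{d-1}}\Big)
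\le D(q)\le 1/\exp\Big(c\,q^{-\frac1{d-1}}\Big).
\]
If $k\ge3$,
\[
1/\exp_{(k-1)}\Big(C\,q^{-\frac1{d-k+1}}\Big)\le D(q)\le
1/\exp_{(k-1)}\Big(c\,q^{-\frac1{d-k+1}}\Big).
\]
\end{thm}

This is the main theorem of \cite{ES}, with the power $d$ of the logarithm
lowered to $d/(d-1)$.

From now on $q$ is small, and $c,C$ are positive constants that depend only on
$d,k$ and may change from line to line. A \emph{box} is a product of $d$ finite
intervals of $\zz$. We use two standard inequalities for events $E_1,\dots,E_J$
that depend on finitely many sites and are preserved by adding vacancies.
Harris' inequality \cite{Har} says that $\mu(\bigcap_tE_t)\ge\prod_t\mu(E_t)$.
The BK inequality \cite{BK} says that $\prod_t\mu(E_t)$ bounds from above the
probability that there are disjoint sets of vacancies $A_1,\dots,A_J$ such that
each $A_t$ by itself guarantees $E_t$.

\section{Proof of the lower bound}

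We first find the scale at which a droplet can move.

\begin{defn}\label{def:span}
A finite set $K\subset\zz^d$ is \emph{$r$-spanned} if its sites can be listed in
such a way that each of them is a vacancy or has at least $r$ neighbors earlier
in the list. A \emph{layer} of a cube is the set of its sites with one
coordinate fixed.
\end{defn}

Let $\pi_r(n)$ be the probability that a cube of side $n$ and dimension $s+r-1$
is $r$-spanned. Thus a layer of a $d$-dimensional cube of side $n$ is
$(k-1)$-spanned with probability $\pi_{k-1}(n)$. A cube is $1$-spanned exactly
when it contains a vacancy, so
\begin{equation}\label{eq:pi1}
1-\pi_1(n)\le e^{-qn^s}.
\end{equation}
This is all that we need when $k=2$. For $k\ge3$ we use the next lemma.

\begin{lem}\label{lem:span}
Set $\ell_1=q^{-2}$ and $\ell_r=\exp_{(r-1)}(C_rq^{-1/s})$ for $r\ge2$, with
suitable constants $C_r$. For $1\le r\le k-1$ and every power of two
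$n\ge\ell_r$,
\[
1-\pi_r(n)\le\exp\big(-n^{4^{-r}}\big).
\]
\end{lem}

\begin{proof}
The case $r=1$ follows from \eqref{eq:pi1}. Let $r\ge2$ and argue by induction.
Tile a cube of side $n$ by cubes of side $m$. If one tile is $r$-spanned and all
layers of all tiles are $(r-1)$-spanned, then the large cube is $r$-spanned.
Indeed, we can pass from a tile to an adjacent one layer by layer, the previous
layer giving each site one more neighbor. By Harris' inequality, and by
independence of the tiles, respectively,
\begin{align}
\pi_r(2m)&\ge\pi_r(m)\,\pi_{r-1}(m)^{2^ddm},\label{eq:double}\\
1-\pi_r(n)&\le\exp\big(-\pi_r(m)(n/m)^{2}\big)+dn^d\big(1-\pi_{r-1}(m)\big).
\label{eq:tile}
\end{align}
As $\pi_r(1)=q$, iterating \eqref{eq:double} gives $\pi_r(m)\ge e^{-T}$ for
every power of two $m$, where
\[
T=\log\frac1q+2^dd\sum_{t\ge0}2^t\log\frac1{\pi_{r-1}(2^t)} .
\]
If $r=2$, the sum is at most $2\int_0^\infty-\log(1-e^{-qu^s})\,du=Cq^{-1/s}$.
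If $r\ge3$, we use $\pi_{r-1}(2^t)\ge q^{2^{td}}$ for $2^t<\ell_{r-1}$ and the
induction hypothesis for the other terms, and get $T\le\ell_{r-1}^{d+2}$. In both
cases we can choose $C_r$ so that $\ell_r\ge\max(e^{2T},4\ell_{r-1}^2)$.

For $n\ge\ell_r$, let $m$ be the power of two in $(\sqrt n/2,\sqrt n]$. Then
$m\ge\ell_{r-1}$ and $\pi_r(m)\ge n^{-1/2}$, so \eqref{eq:tile} gives
\[
1-\pi_r(n)\le e^{-\sqrt n}+dn^d\exp\big(-(\sqrt n/2)^{4^{1-r}}\big)
\le\exp\big(-n^{4^{-r}}\big).\qedhere
\]
\end{proof}

Next we describe how particles are stored. The following is a restatement of the
constraint.

\begin{observation}\label{obs:drive}
Consider a particle and a nearest-neighbor path starting at its position.
Suppose that, with this particle deleted, every site of the path is empty and
has at least $k$ empty neighbors. Then the particle can follow the path by legal
jumps.
\end{observation}

\begin{defn}
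Let $P$ be a box with at least two sites in each direction. A \emph{spot} of $P$
is a site of $(2\zz)^d$ all of whose neighbors lie in $P$. The other sites of
$P$ form its \emph{road}.
\end{defn}

\begin{lem}\label{lem:park}
The road is connected, and every site of $P$ has at least $d$ neighbors on the
road. If the road is empty and some spot is free, then legal jumps inside $P$
can rearrange the particles of $P$ on the spots in any way, including the
position of the tagged particle if it is among them.
\end{lem}

\begin{proof}
If $z$ is a spot, the connected set $(z+\{-1,0,1\}^d)\setminus\{z\}$ belongs to
the road, so paths in $P$ can be diverted around $z$. A neighbor $z\pm e_\alpha$
of a spot has the $2d-2\ge d$ neighbors $z\pm e_\alpha\pm e_\beta$,
$\beta\ne\alpha$, on the road. Any other site of $P$ has at least $d$ neighbors
in $P$, none of them a spot.

Since $k\le d$, Observation \ref{obs:drive} now lets any parked particle drive
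to any free spot. We vacate the spot intended for the tagged particle, bring it
there, and then move the misplaced particles one at a time.
\end{proof}

We can now define the droplet. Its side $\ell$ and the side $p$ of its parking
lot are
\[
\begin{array}{lll}
\ell=\Big\lceil\big(\tfrac3q\log\tfrac1q\big)^{\frac1{d-1}}\Big\rceil,
&p=\big\lceil8(d\ell)^{1/d}\big\rceil&\text{if }k=2,\\[2mm]
\ell=\text{the least power of two with }\ell\ge\ell_{k-1},\quad
&p=\ell&\text{if }k\ge3.
\end{array}
\]
For a box $\Lambda$ and $z\in\Lambda$, the \emph{cross} $\Cr_\Lambda(z)$ is the
set of sites of $\Lambda$ that differ from $z$ in at most one coordinate. Let
\[
Q_x=x+\{0,\dots,\ell-1\}^d,\qquad P_x=x+\{0,\dots,p-1\}^d,\qquad
\Delta_x=P_x\cup\Cr_{Q_x}(x).
\]
The droplet at $x$ is $\Delta_x\subset Q_x$. It is the whole cube $Q_x$ when
$k\ge3$. Finally, set $h=\lfloor(p/4)^d\rfloor$. The box $P_x$ has at least
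$((p-3)/2)^d>2h$ spots. Moreover,
\begin{equation}\label{eq:sizes}
|\Delta_x|\le Ch,\qquad 4d\ell\le h\le C\ell\ \text{ if }k=2,\qquad
\ell^{d-1}\le h\le\ell^d\ \text{ if }k\ge3 .
\end{equation}

Let $\omega$ be a configuration with law $\mu$. It will be the background in
which droplets are planted. We use the planar grid $\ell\zz e_1+\ell\zz e_2$,
whose vertices are denoted by $i,j$ and whose edges join vertices at distance
$\ell$.

\begin{defn}\label{def:open}
The edge $ij$ is \emph{open} if, in $\omega$,
\begin{enumerate}[(a)]
\item all layers of $Q_i$ and of $Q_j$ are $(k-1)$-spanned, and
\item for every site $x$ of the segment $[i,j]$, the set $\Delta_x$ contains
fewer than $h$ vacancies.
\end{enumerate}
\end{defn}

This depends only on $\omega$ in $Q_i\cup Q_j$. The probability $\varepsilon$
that an edge is closed satisfies
\begin{equation}\label{eq:eps}
\varepsilon\le2d\ell\big(1-\pi_{k-1}(\ell)\big)+(\ell+1)\,2^{|\Delta_0|}q^h
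\xrightarrow[q\to0]{}0 .
\end{equation}
Indeed, the first term is at most $2d\ell q^3$ when $k=2$ and is controlled by
Lemma \ref{lem:span} when $k\ge3$. The second is at most $(\ell+1)2^{-h}$ by
\eqref{eq:sizes}.

\begin{defn}
For a finite set $W$ and a box $P\subset W$, put
\[
\nu(W)=h-|\Delta_0|+\sum_{w\in W}\omega(w).
\]
Let $\cS(W,P)$ be the set of states that agree with $\omega$ outside $W$ and
have exactly $\nu(W)$ particles in $W$, all on spots of $P$, one of them being
the tagged particle.
\end{defn}

In words, we discard the fixed number $|\Delta_0|-h$ of particles from $W$ and
park the rest. Note that $\nu(\Delta_x)$ is $h$ minus the number of vacancies of
$\omega$ in $\Delta_x$. When it is positive, we define the \emph{planted state}
$\xi_x\in\cS(\Delta_x,P_x)$ by filling the lexicographically first spots and
tagging the first of them.

The next lemma contains all the combinatorics of the lower bound. Let
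$M=|\Delta_0|+h$.

\begin{lem}\label{lem:move}
If $ij$ is open, then $\xi_i$ and $\xi_j$ are joined by a sequence of legal jumps
inside $U=Q_i\cup Q_j$, along which the configuration never differs from
$\omega$ in more than $M$ sites.
\end{lem}

\begin{proof}
Call two states \emph{linked} if they are joined by such a sequence. It suffices
to link $\xi_x$ to $\xi_y$ for neighboring sites $x,y$ of the segment $[i,j]$.

Call $W$ \emph{admissible} if it is connected, $\Delta_x\subset W\subset U$ and
$|W\setminus\Delta_x|\le h$. Then $|W|\le M$, and $1\le\nu(W)\le2h$ by (b). So
$\cS(W,P_x)$ is nonempty, its states have a free spot, and by Lemma
\ref{lem:park} they are all linked. For admissible sets, write $W\approx W'$ if
the states of $\cS(W,P_x)$ are linked to those of $\cS(W',P_x)$. This is an
equivalence relation.

\begin{claim}\label{claim:add}
Let $a\notin W$, with $W$ and $W\cup\{a\}$ admissible. Then
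$W\approx W\cup\{a\}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\omega(a)=0$;
\item $a$ has at least $k$ neighbors in $W$, one of which is in $P_x$;
\item $k=2$ and $a$ has at least two neighbors in $W$.
\end{enumerate}
\end{claim}

In case (i) the two sets of states coincide. Otherwise, take a state of
$\cS(W,P_x)$. Send the particle at $a$ along a shortest path in $W\cup\{a\}$ to
$P_x$, and then along the road to a free spot. Spots have no neighbors outside
$P_x$, so the path enters $P_x$ on the road, and the neighbors of $a$ in $W$ are
empty. In case (ii) there is no site between $a$ and $P_x$. In case (iii) each
such site has two empty neighbors, namely its neighbors on the path. Observation
\ref{obs:drive} thus applies, and the resulting state lies in
$\cS(W\cup\{a\},P_x)$. This proves the claim.

We will deduce that
\begin{equation}\label{eq:goal}
\Delta_x\approx\Delta_x\cup\Delta_y .
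\end{equation}
This links $\xi_x$ to a state of $\cS(\Delta_x\cup\Delta_y,P_x)$. The same
argument with $x$ and $y$ interchanged links $\xi_y$ to a state of
$\cS(\Delta_x\cup\Delta_y,P_y)$. Both states belong to
$\cS(\Delta_x\cup\Delta_y,P_x\cup P_y)$, so Lemma \ref{lem:park} for the box
$P_x\cup P_y$ links them, and the lemma follows.

To prove \eqref{eq:goal}, note that $H=Q_y\setminus Q_x$ is a layer of $Q_i$ or
of $Q_j$, and is therefore $(k-1)$-spanned in $\omega$.

\smallskip
\emph{The case $k\ge3$.} Here $\Delta_x\cup\Delta_y=P_x\cup H$, and
$|H|\le h$. Add the sites of $H$ in the order given by Definition
\ref{def:span}. Each has a neighbor in $P_x$, so (i) or (ii) applies at every
step.

\smallskip
\emph{The case $k=2$} (see Figure \ref{fig:cross}). Let $z\sim z'$ be sites of a
box $\Lambda$. Whenever the two sets below are admissible,
\begin{equation}\label{eq:cross}
W\supset\Cr_\Lambda(z)\quad\Longrightarrow\quad W\approx W\cup\Cr_\Lambda(z').
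\end{equation}
Indeed, the line through $z$ and $z'$ is common to the two crosses. Add the
other sites of $\Cr_\Lambda(z')$ in order of increasing distance from $z'$. Each
has one neighbor in $\Cr_\Lambda(z)$ and another one closer to $z'$, so (iii)
applies.

Choose a vacancy $v\in H$ and a shortest path $x=z_0,\dots,z_T$ in $Q_x$ to the
neighbor $z_T$ of $v$ in $Q_x$. Let $R=Q_x\cup H$, and for
$\Lambda\in\{Q_x,R\}$ set
\[
W_t^\Lambda=\Delta_x\cup\{z_0,\dots,z_t\}\cup\Cr_\Lambda(z_t).
\]
Using \eqref{eq:cross} twice,
$W_t^\Lambda\approx W_t^\Lambda\cup W_{t+1}^\Lambda\approx W_{t+1}^\Lambda$. Also
$W_T^R=W_T^{Q_x}\cup\{v\}$. So we can slide the cross to $v$, lengthen it by
(i), and slide it back:
\[
\Delta_x=W_0^{Q_x}\approx W_T^{Q_x}\approx W_T^R\approx W_0^R
=\Delta_x\cup\Cr_R(x).
\]
By \eqref{eq:cross} we may now add $\Cr_R(y)$. The sites of
$\Delta_x\cup\Delta_y$ still missing lie in the face $P_y\setminus P_x$. This
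face is connected, it meets $\Cr_R(x)$, and each of its sites has a neighbor in
$P_x$, so we can add it site by site using (iii). All the sets used are
connected, and have at most $d\ell+2d(\ell+1)+p^{d-1}\le4d\ell\le h$ sites outside
$\Delta_x$. They are thus admissible, and \eqref{eq:goal} is proved.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.25]
\foreach \t in {0,17,34}{
  \fill[blue!20] (\t,0) rectangle +(7,7);
  \fill[blue!20] (\t,0) rectangle +(12,1);
  \fill[blue!20] (\t,0) rectangle +(1,12);}
\fill[blue!20] (17,9) rectangle +(13,1);
\fill[blue!20] (28,0) rectangle +(1,12);
\fill[blue!20] (34,0) rectangle +(8,7);
\fill[blue!20] (34,0) rectangle +(13,1);
\fill[blue!20] (34,0) rectangle +(2,12);
\foreach \t in {0,17,34}{
  \draw[gray,very thin] (\t,0) grid +(13,12);
  \node at (\t+12.5,9.5) {\tiny $v$};
  \foreach \u in {2.5,4.5}{\foreach \w in {2.5,4.5}{
    \draw (\t+\u,\w) circle (0.3);}}}
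\draw[->] (14,6) -- (16,6);
\draw[->] (31,6) -- (33,6);
\end{tikzpicture}
\caption{\label{fig:cross}The sets $\Delta_x$, $W_T^R$ and
$\Delta_x\cup\Delta_y$ for $k=d=2$, not to scale. Circles mark the spots of
$P_x$.}
\end{figure}

Now fix a local function $f$, and let $F$ be given by \eqref{eq:F}. Define a
random function on the grid by $G(i)=F(\xi_i)$ when $\xi_i$ is defined, and
$G(i)=i\cdot e_1$ otherwise. Then
\begin{equation}\label{eq:slope}
|G(i)-i\cdot e_1|\le B:=\ell+\|f\|_\infty .
\end{equation}

\begin{lem}\label{lem:grad}
Let $\kappa=(3\ell^d/q)^{M+3}$. For every edge $ij$,
\[
\mu\big[\mathbf{1}_{\{ij\text{ open}\}}\,|G(i)-G(j)|\big]\le\kappa\,\cE(f)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\omega^S$ denote $\omega$ with the sites of $S$ flipped. After erasing
loops, the sequence in Lemma \ref{lem:move} visits each state at most once.
Hence, if $ij$ is open,
\[
|G(i)-G(j)|\le\sum_{S\subset U,\ |S|\le M}\ \sum_{X,a,b\in U}
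\big|\nabla_{ab}F(X,\omega^S)\big| .
\]
The index set is deterministic and has at most $(|U|+1)^{M+3}$ elements, with
$|U|=2\ell^d$. The law of $\omega^S$ has density at most $q^{-M}$ with respect
to $\mu$. By translation invariance and the Cauchy-Schwarz inequality, each term
therefore has mean at most
\[
q^{-M}\mu_0\big[|\nabla_{a-X,b-X}F(0,\eta)|\big]\le q^{-M}\cE(f)^{1/2}.\qedhere
\]
\end{proof}

Let $\Gamma_N$ be the square portion of the grid with $N$ edges on each side. We
place it so that $i\cdot e_1=0$ on its left side and $i\cdot e_1=N\ell$ on its
right side.

\begin{lem}\label{lem:peierls}
For every $N\ge1$, with probability at least $\frac12$, every set of edges of
$\Gamma_N$ that separates the left side from the right side contains at least
$N/2$ open edges.
\end{lem}

\begin{proof}
Such a set contains all the edges crossed by some self-avoiding dual path from
top to bottom. A path of this kind crosses $n>N$ edges, and there are at most
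$N3^n$ paths for each $n$. If fewer than $N/2$ of these $n$ edges are open, then
at least $n/2$ are closed. An edge touches at most six others, so at least $n/14$
of the closed edges are vertex-disjoint, and vertex-disjoint edges are
independent. The probability of failure is thus at most
$\sum_{n>N}N3^n2^n\varepsilon^{n/14}$. By \eqref{eq:eps} this is less than
$\frac12$ for small $q$, uniformly in $N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $B<t<N\ell-B$. By \eqref{eq:slope}, the edges with exactly one endpoint in
$\{G>t\}$ separate the left side of $\Gamma_N$ from its right side. On the event
of Lemma \ref{lem:peierls}, at least $N/2$ of them are open. Integrating over
$t$, we get on this event
\[
\sum_{ij\in\Gamma_N\text{ open}}|G(i)-G(j)|\ge\frac N2\,(N\ell-2B).
\]
There are $2N(N+1)$ edges in $\Gamma_N$, so taking expectations and using Lemma
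\ref{lem:grad} gives
\[
2N(N+1)\,\kappa\,\cE(f)^{1/2}\ge\frac N4\,(N\ell-2B).
\]
Letting $N\to\infty$ yields $\cE(f)^{1/2}\ge\ell/(8\kappa)$. This holds for every
local $f$, so $D(q)\ge\kappa^{-2}$ by Theorem \ref{thm:var}. Finally
$\log\kappa\le Ch\log(\ell/q)$, and \eqref{eq:sizes} gives:
\begin{itemize}
\item if $k=2$, then
$\log\kappa\le C\ell\log\frac1q\le C(\log\frac1q)^{\frac d{d-1}}q^{-\frac1{d-1}}$;
\item if $k\ge3$, then
$\log\kappa\le\ell^{d+1}\le\exp_{(k-2)}(Cq^{-1/s})$.\qedhere
\end{itemize}
\end{proof}

\section{Upper bound}

The test function will measure the extent of the bootstrap percolation cluster
of the tagged particle. Distances and diameters in this section refer to
$\|\cdot\|_\infty$.

\begin{defn}
For a box $\Lambda$ and $x\in\Lambda$, let $\cC^r_\Lambda(x)$ be the union of all
connected $r$-spanned subsets of $\Lambda$ containing $x$. If nonempty, it is
itself connected and $r$-spanned. The \emph{radius} of a set containing $x$ is
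the largest distance from $x$ to one of its sites. Let $E_r(\Lambda,x,m)$ be the
event that some connected $r$-spanned subset of $\Lambda$ contains $x$ and has
radius exactly $m$. We call $\Lambda$ an \emph{$r$-slab} if at least $k-r$ of
its $d$ defining intervals have at most two points.
\end{defn}

Every box is a $k$-slab. The following estimate and the slicing argument behind
it are due to Cerf and Cirillo \cite{CC} and Cerf and Manzo \cite{CM}.

\begin{lem}\label{lem:cluster}
For $2\le r\le k$ there is $c_r>0$ such that, with
$n_r=\exp_{(r-2)}(c_rq^{-1/s})$,
\[
\mu\big(E_r(\Lambda,x,m)\big)\le e^{-m}
\]
for every $r$-slab $\Lambda$, every $x\in\Lambda$ and every $2\le m\le n_r$.
\end{lem}

\begin{proof}
We may assume $\Lambda\subset x+[-m,m]^d$. Let $K$ realize the event, and let
$\alpha$ be a coordinate in which it reaches distance $m$ from $x$. Cut $\Lambda$
into the \emph{slices} $\{y\in\Lambda:y_\alpha\in\{2t,2t+1\}\}$, $t\in\zz$. Since
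$m\ge2$, these are $(r-1)$-slabs. Call \emph{pieces} the connected components of
the intersections of $K$ with the slices. A site has at most one neighbor outside
its slice, so each piece is $(r-1)$-spanned. Moreover, $K$ meets at least
$J=\lceil m/2\rceil$ consecutive slices, starting from that of $x$.

If $r=2$, each of these slices contains a vacancy. A slice has at most
$2^{k-1}(2m+1)^s$ sites, so the probability is at most
$2d\,\big(2^{k-1}(2m+1)^sq\big)^J$. This is at most $e^{-m}$ if $c_2$ is small.

Let $r\ge3$ and argue by induction. Write $n=n_{r-1}$, and choose $c_r$ so that
$(2n_r+1)^d\le e^{n/5}$. Let $\chi$ be the supremum of
$\mu\big[|\cC^{r-1}_\Sigma(z)|\big]$ over all $(r-1)$-slabs $\Sigma$ with
$|\Sigma|\le e^{n/5}$ and all $z\in\Sigma$. We claim that $\chi\to0$ as $q\to0$.

A cluster of radius $t\le n$ contains a vacancy within distance $t$ of $z$.
Together with the induction hypothesis, this bounds the contribution of such
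clusters to $\chi$ by
\[
\sum_{t\ge0}(2t+1)^d\min\big\{q(2t+1)^d,\,e^{1-t}\big\},
\]
which tends to $0$ by dominated convergence. A cluster of radius larger than $n$
is handled as in \cite{AL}. Add its sites one at a time, in the order of
Definition \ref{def:span}. At every stage each connected component is
$(r-1)$-spanned, and one step raises the largest diameter from $\delta$ to at
most $2\delta+2$. Some component therefore has, at some stage, a diameter
$t\in(n/2-1,n]$, and then $E_{r-1}(\Sigma,z',t)$ occurs for some $z'\in\Sigma$.
The contribution of these clusters is at most
$C|\Sigma|^2e^{-n/2}\le Ce^{-n/10}$. This proves the claim.

Now take a shortest chain of adjacent pieces leading from $x$ to a site $y\in K$
with $|y_\alpha-x_\alpha|=m$. It has at least $J$ members. Let $K_1,\dots,K_J$
be the first ones, and let $\Sigma_t$ be the slice containing $K_t$. There are
sites $x_t,y_t\in K_t$ such that $x_1=x$ and, for $t<J$, the site $x_{t+1}$ is the
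unique neighbor of $y_t$ in $\Lambda\setminus\Sigma_t$. In particular, $\alpha$
and $y_1,\dots,y_J$ determine all the $x_t$ and $\Sigma_t$. The pieces are
disjoint, and the vacancies in $K_t$ guarantee that
$y_t\in\cC^{r-1}_{\Sigma_t}(x_t)$. By the BK inequality, summing over
$y_J,\dots,y_1$ in turn,
\[
\mu\big(E_r(\Lambda,x,m)\big)\le\sum_{\alpha}\sum_{y_1,\dots,y_J}\prod_{t=1}^J
\mu\big(y_t\in\cC^{r-1}_{\Sigma_t}(x_t)\big)\le d\chi^J\le e^{-m}.\qedhere
\]
\end{proof}

Set $n=\lfloor n_k\rfloor$. For a state $\xi=(X,\eta)$, let $\cC(\xi)$ be the
cluster $\cC^k_{X+[-n,n]^d}(X)$, computed with the site $X$ \emph{counted as a
vacancy}. It contains $X$. Our test function is
\[
F(\xi)=\max\{z\cdot e_1:z\in\cC(\xi)\},
\]
which has the form \eqref{eq:F} with $f$ local and $0\le f\le n$. Call $\xi$
\emph{bad} if $\cC(\xi)$ has radius $n$. Counting the origin as a vacancy amounts
to conditioning $\mu$ on an event of probability $q$, so Lemma \ref{lem:cluster}
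gives
\begin{equation}\label{eq:bad}
\mu_0\big((0,\eta)\text{ is bad}\big)\le q^{-1}e^{-n}.
\end{equation}

\begin{claim}\label{claim:inv}
If $\xi$ is not bad and a legal jump leads from $\xi$ to $\xi'$, then
$\cC(\xi)\subset\cC(\xi')$.
\end{claim}

\begin{proof}
Let the jump go from $a$ to $b$. If $a=X$, the sites counted as vacancies are the
same in both states. Then $\cC(\xi)\cup\{b\}$ is connected, $k$-spanned in
$\xi'$, and contained in $b+[-n,n]^d$.

If $a\ne X$, the only vacancy lost is $b$. When $b\notin\cC(\xi)$, the set
$\cC(\xi)$ remains $k$-spanned. When $b\in\cC(\xi)$, add to $\cC(\xi)$ the
neighbors of $b$ that are empty after the jump, and list them first. There are at
least $k$ of them, and they lie in $X+[-n,n]^d$. The enlarged set is thus
connected and $k$-spanned in $\xi'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Apply Claim \ref{claim:inv} to a jump and to its reverse. It shows that
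$\nabla_{ab}F(0,\eta)=0$ unless the state before or after the jump is bad.
Exchanging the occupations of $a$ and $b$ and recentering at the tagged particle
preserves $\mu_0$, so by \eqref{eq:bad} this has probability at most
$2q^{-1}e^{-n}$. Only the jumps with an endpoint in $[-n,n]^d$ can change $F$,
and they change it by at most $n+1$. Therefore
\[
D(q)\le\cE(f)\le4d(2n+1)^d\,(n+1)^2\cdot2q^{-1}e^{-n}\le e^{-n_k/2}
\le1/\exp_{(k-1)}\big(cq^{-1/s}\big).\qedhere
\]
\end{proof}

\section{Further questions}

For $k=2$ the bounds of Theorem \ref{thm:main} still differ by a power of
$\log\frac1q$ in the exponent. Our proof loses a factor
$(\log\frac1q)^{1/(d-1)}$ by asking for a vacancy in every layer of a cube, and a
factor $\log\frac1q$ in the union bound of Lemma \ref{lem:grad}. Closing the gap
would presumably require a droplet that is only spanned, rather than empty.

Frameable configurations and multistep moves also underlie the estimates on the
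relaxation time \cite{MST} and on the bulk diffusion coefficient \cite{Sh} of
this model. It would be interesting to know whether storing particles in the
droplet shortens those proofs, and whether it applies to other cooperative
constraints.

\end{document}
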